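\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\FW}{FW}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Tr}{Tr}

\title{Radial Isotropic Position via Long Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An $\eps$-approximate \emph{Forster transform} of $n$ points in $\R^d$ is a linear map after which the normalized points are isotropic up to a factor $e^{\pm\eps}$. Jambulapati, Li, and Tian compute one in time $nd^{\omega-1}\log\kappa$, up to a subpolynomial factor, where $\kappa$ is the aspect ratio of the optimal scaling. Even for inputs with small integer entries, $\kappa$ can be exponential in $d$ or infinite.

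We improve this bound in three ways. First, we reduce the subpolynomial factor to a polylogarithmic one. Second, on every feasible input we replace $\log\kappa$ by $\sqrt\Delta$, where $\Delta$ is the initial suboptimality in Barthe's objective. For small integer entries and inverse-polynomial $\eps$, this lowers the worst-case runtime from about $nd^{\omega}$ to about $nd^{\omega-1/2}$. Third, for constant $\eps$ we solve every feasible input in time $nd^{\omega-1}$ times a polylogarithm of $n$ and $\Delta$. We also obtain a near-$nd^{\omega-1}$ runtime at high accuracy in the smoothed setting.

Our main tool is a graph model of Barthe's objective that stays accurate over steps of polynomial length. We prove its accuracy by complex interpolation, and optimize it using a random basis and minimum-cost flow.
\end{abstract}

\tableofcontents

\section{Introduction}

A point set can be made isotropic by a linear map, and it can be placed on the unit sphere by rescaling each point. Radial isotropic position asks for both properties at once.

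\begin{definition}[Forster transform]
Let $A\in\R^{n\times d}$ have rows $a_1^\top,\dots,a_n^\top$, let $c\in(0,1]^n$ have $\|c\|_1=d$, and let $\eps\in(0,1)$. An invertible $R\in\R^{d\times d}$ is a \emph{$(c,\eps)$-Forster transform} of $A$ if
\[
e^{-\eps}I\preceq\sum_{i\in[n]}c_i\,\frac{(Ra_i)(Ra_i)^\top}{\|Ra_i\|_2^2}\preceq e^{\eps}I .
\]
\end{definition}

Such transforms are used in functional analysis \cite{Bar98}, communication complexity \cite{For02}, subspace recovery \cite{HM13}, and halfspace learning \cite{DTK23}. They exist for every $\eps>0$ exactly when $c$ is a convex combination of indicator vectors of bases among the $a_i$ \cite{Bar98,CLL04}. We then call $(A,c)$ \emph{feasible}.

\paragraph{Computing an approximate Forster transform.} The fastest known algorithms minimize \emph{Barthe's objective}, the convex function
\[
f(t):=F(t)-\ip{c}{t},\qquad F(t):=\log\det Z(t),\qquad Z(t):=\sum_{i\in[n]}e^{t_i}a_ia_i^\top .
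\]
Evaluating $f$ takes $O(nd^{\omega-1})$ time, where $\omega<2.372$ is the matrix multiplication exponent \cite{ADW25}.

\emph{General-purpose methods.} Cutting-plane methods take about $n^2d^{\omega-1}+n^3$ time \cite{HM13,JLSW20}. The strongly polynomial algorithm of \cite{DR24}, which improves on \cite{DTK23}, takes about $n^4d^{\omega-1}$ time. Both estimates are taken from \cite{JLT25}.

\emph{Newton's method.} Jambulapati, Li, and Tian \cite{JLT25} work under the following hypothesis.

\begin{assumption}\label{as:kappa}
$f$ has a minimizer $t^\star$ with $\|t^\star\|_\infty\le\log\kappa$, where $\log\kappa\ge1$.
\end{assumption}

With $c_{\min}:=\min_ic_i$ and failure probability $\delta$, their main theorem gives the runtime
\begin{equation}\label{eq:jlt}
nd^{\omega-1}\log(\kappa)\Big(\frac{n\log\kappa}{\delta\eps c_{\min}}\Big)^{o(1)} .
\end{equation}

\emph{Outlook.} The factor $\log\kappa$ arises because each Newton step has length $O(1)$ in $\ell_\infty$, and it can be large on tame inputs. For example, let $n=d+1$, $c=\frac dn\mathbf 1$, $a_1=e_1$, and $a_{i+1}=e_{i+1}-2^be_i$, where $e_{d+1}:=0$. The only linear dependence is $\sum_i2^{-bi}a_i=0$. This forces $e^{t_i^\star/2}\propto2^{-bi}$, so $\log\kappa=\Theta(db)$. Moreover, a feasible input need not have a minimizer at all. We ask how much of the dependence on $\kappa$ is necessary.

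\subsection{Our results}

If $(A,c)$ is feasible, then $f$ is bounded below. Throughout, we fix
\[
\Delta\ge\max\{1,\ f(0)-\inf f\},\qquad N:=\frac{16n\Delta}{\eps c_{\min}} .
\]
Under Assumption~\ref{as:kappa} we may take $\Delta=2d\log\kappa$, because $\|\nabla f\|_1\le2d$. If $A$ has integer entries of magnitude at most $2^b$, we may take $\Delta=O(d(b+\log 2n))$. Indeed, $f(0)\le d\log(4^bn)$ by Hadamard's inequality, and Cauchy--Binet gives $F(t)\ge\sum_{i\in S}t_i$ for every basis $S$, so $f\ge0$.

\paragraph{Radial isotropic position.} Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(A,c)$ be feasible and let $\eps,\delta\in(0,1)$. With probability at least $1-\delta$, a $(c,\eps)$-Forster transform of $A$ can be computed in time $O(nd^{\omega-1}\,T\log\frac2\delta)$, for each of the following choices of $T$:
\begin{enumerate}
\item[(i)] $T=\log(\kappa)\polylog(N)$, under Assumption~\ref{as:kappa} and with $\Delta=2d\log\kappa$;
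\item[(ii)] $T=\sqrt\Delta\cdot N^{o(1)}$;
\item[(iii)] $T=\eps^{-8}\polylog(N)$.
\end{enumerate}
\end{theorem}

Part (i) improves \eqref{eq:jlt} on every input. Parts (ii) and (iii) do not need Assumption~\ref{as:kappa}.

For $b$-bit integer inputs, (ii) gives $nd^{\omega-1/2}\sqrt b\,N^{o(1)}$, whereas \eqref{eq:jlt} can be $nd^\omega b$ or infinite. Suppose that $n=O(d)$, $b=d^{o(1)}$, and $\eps c_{\min}$ is inverse polynomial. Then the best previous worst-case bound was about $d^{\omega+1}$, and ours is $d^{\omega+1/2+o(1)}=O(d^{2.88})$. For constant $\eps$, part (iii) costs polylogarithmically many evaluations of $\nabla f$, and depends only polylogarithmically on $b$.

The natural goal is time $nd^{\omega-1}N^{o(1)}$ for all feasible inputs and all $\eps$. \emph{We do not reach it.} Theorem~\ref{thm:main} attains it when one of $\log\kappa$, $\Delta$, or $1/\eps$ is $N^{o(1)}$. When all three are sufficiently large, the general-purpose methods remain faster.

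\paragraph{Sparsifying the Hessian.} The Hessian $L(t):=\nabla^2F(t)$ is a dense graph Laplacian. In \cite{JLT25} it is sparsified, up to a subpolynomial factor, using matrix-vector products alone. We use its low-rank structure to get arbitrary accuracy. Section~\ref{sec:prelim} defines the notation.

\begin{theorem}\label{thm:sparse}
Given $t\in\R^n$ and $\eta,\zeta\in[N^{-O(1)},\frac12]$, in time $O(nd^{\omega-1})+\tO(nd\eta^{-2})$ we can compute a Laplacian $\tL$ with $\tO(n\eta^{-2})$ edges such that $\tL+\zeta I\approx_\eta L(t)+\zeta I$ with high probability.
\end{theorem}

\paragraph{The smoothed regime.} Theorem 3 of \cite{JLT25} proves $\log\kappa=O(d\log\frac1\sigma)$ in the model below. We reduce the factor $d$ to a logarithm. Theorem~\ref{thm:main}(i) then gives time $\tO(nd^{\omega-1}\log\frac1\sigma)$, in place of about $nd^\omega$.

\begin{theorem}\label{thm:smooth}
Let $A$ have unit rows, let $n>Cd$ for a constant $C>1$, let $c=\frac dn\mathbf 1$, and let $0<\sigma<\frac{\delta}{10nd}$. Add independent $\mathcal N(0,\sigma^2)$ noise to each entry of $A$. With probability at least $1-\delta$, the result satisfies Assumption~\ref{as:kappa} with $\log\kappa=O(\log(2d)\log\frac1\sigma)$.
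\end{theorem}

\paragraph{Computational model.} As in \cite{JLT25}, we count operations in the real RAM model. We allow $\exp$, $\log$, and draws from standard distributions, and we make no claim about bit complexity. Our outputs can be checked in $O(nd^{\omega-1})$ time using Fact~\ref{fact:basic}(a). Hence it suffices to succeed with constant probability, and unknown values of $\Delta$ or $\log\kappa$ can be guessed by doubling.

\subsection{Our techniques}

\paragraph{Sampling from a commutator.} The edge weights of $L(t)$ are $P_{ij}^2$ for a rank-$d$ projection $P$. Effective resistance sampling asks for pairs drawn in proportion to $P_{ij}^2(q_i-q_j)^2$, for a few known vectors $q$. These are the squared entries of $\diag(q)P-P\diag(q)$. This matrix has rank at most $2d$, so its entries can be sampled without writing it down.

\paragraph{A model for long steps.} We replace the quadratic model of Newton's method by $\sum_{i<j}P_{ij}^2\psi(v_i-v_j)$, where $\psi(x)=x\coth x-1$. This is always a lower bound on the Bregman divergence of $F$. Call a step \emph{safe} if a polylogarithmic multiple of it barely rotates the range of $P$. Along a safe step the Hessian can shrink but cannot grow much. We deduce that the same model is then a nearly sharp upper bound, on average along the step.

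To recognize safe steps, we sample a basis from the determinantal distribution of $P$. Its exchange ratios give difference constraints, which a nearby optimum satisfies with good probability. Noisy copies of the basis give a short chain of scalings, along which safety is transferred back to the current point. Optimizing the model under these constraints is a minimum-cost flow problem. A recursion on the diameter of the domain absorbs the model's small relative error. The result is a method that needs $N^{o(1)}$ steps whenever the suboptimality is below $N^{-o(1)}$, even if the optimum is polynomially far away. A homotopy in $c$ reduces the general problem to about $\sqrt\Delta$ problems of this kind.

\paragraph{Low accuracy.} Adding exponential noise of size $\alpha$ to $t$ yields a nonexpansive iteration with step size $\alpha$. We halve $\alpha$ repeatedly, and show that successive approximate solutions lie within $\tO(\alpha/\eps^2)$ of each other.

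\subsection{Related work}

\paragraph{Newton's method and sparsification.} Part (i) follows the plan of \cite{JLT25}, which builds on the box-constrained Newton's method of \cite{CMTV17,ALOW17}. The Laplacian structure and the $\ell_\infty$ stability of the Hessian are due to \cite{JLT25}. We bypass their sparsifier for arbitrary implicit Laplacians and do not improve it. Our sparsifier combines resistance sampling \cite{SS11}, the chain of regularizers of \cite{KLM17}, and sampling by descent in a tree, as in \cite{GKMV19,WZ20}.

\paragraph{Matroids and determinantal distributions.} Barthe's objective is viewed as a log-partition function in \cite{SV19}. Potentials on exchange graphs are classical in valuated matroid intersection \cite{Mur96}, and the square root in (ii) is reminiscent of the phase bound in \cite{Cun86}. Our chain of scalings is a localization scheme \cite{CE22}, in the noisy-channel form of \cite{EM22}. For matrix scaling, flow algorithms already remove the dependence on $\log\kappa$ \cite{CKL22}. We know of no such reduction for Barthe's objective.

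\paragraph{Fixed-point iterations.} Without noise, the iteration behind (iii) is a damped form of Tyler's iteration \cite{Tyl87}. It is essentially the contraction of \cite{CP15} for $\ell_p$ Lewis weights with $p$ near $0$. Halving the noise is a form of cost scaling \cite{GT89}. Theorem~\ref{thm:smooth} sharpens an argument of \cite{AKS20,JLT25}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Scalar functions act entrywise on vectors. We write $v_{ij}:=v_i-v_j$, $v(S):=\sum_{i\in S}v_i$, and $M[\phi]:=\phi^*M\phi$ for $\phi\in\mathbb C^n$. The relation $X\approx_\eps Y$ means $e^{-\eps}Y\preceq X\preceq e^\eps Y$ for matrices, and the entrywise analog for vectors. The notation $\tO$ hides powers of $\log N$. ``With high probability'' means with probability $1-N^{-C}$ for any desired constant $C$. Increasing $N$ is harmless, so we assume that it exceeds any constant we need. We take $\omega>2$ such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ time.

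\subsection{Radial isotropic position}

Let $P(t)$ be the orthogonal projection onto the column space of $\diag(e^{t/2})A$. Let $\tau(t)$ be its diagonal, the vector of leverage scores. Then $\nabla F=\tau$ and, with $P=P(t)$,
\begin{equation}\label{eq:L}
L(t)[\phi]=\sum_{i<j}P_{ij}^2|\phi_{ij}|^2=\|(I-P)\diag(\phi)P\|_F^2,\qquad 0\preceq L(t)\preceq\diag(\tau(t))\preceq I .
\end{equation}

\begin{fact}[{\cite[Sections 2.2, 3.1, and 3.3]{JLT25}}]\label{fact:basic}
(a) If $\tau(t)\approx_\eps c$ and $RZ(t)R^\top=I$, then $R$ is a $(c,\eps)$-Forster transform. (b) $L(t)\approx_{2r}L(t')$ whenever $\|t-t'\|_\infty\le r$. (c) $F(t)$, $\tau(t)$, and such an $R$ can be computed in $O(nd^{\omega-1})$ time.
\end{fact}

\paragraph{Determinantal distributions.} For $d$-subsets $S\subseteq[n]$, let $\mu_t(S):=\det(A_S)^2e^{t(S)-F(t)}$, where $A_S$ consists of the rows in $S$. By Cauchy--Binet, $\mu_t$ is a probability distribution. It has marginals $\tau(t)$, and it is the determinantal process with kernel $P(t)$. If the columns of $U$ are an orthonormal basis for the range of $P(t)$, then
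\begin{equation}\label{eq:mgf}
\E_{S\sim\mu_t}e^{v(S)}=\det\big(U^\top\diag(e^v)U\big)\quad\text{for all }v\in\mathbb C^n .
\end{equation}
For real $v$, this equals $e^{F(t+v)-F(t)}$. We use two divergences:
\begin{align*}
D_t(v)&:=F(t+v)-F(t)-\ip{\tau(t)}{v}=\int_0^1(1-x)\,L(t+xv)[v]\,dx,\\
H_t(v)&:=F(t)+F(t+v)-2F(t+\tfrac v2)=\int_0^1\min(x,1-x)\,L(t+xv)[v]\,dx .
\end{align*}
From the definition of $\mu_t$,
\begin{equation}\label{eq:div}
D_t(v)=\mathrm{KL}(\mu_t\,\|\,\mu_{t+v}),\qquad e^{-H_t(v)/2}=\sum_S\sqrt{\mu_t(S)\mu_{t+v}(S)} .
\end{equation}
The integral forms show that $H_t\le D_t$, that $H_t(zv)$ is nondecreasing in $z\ge0$, and that $H_t\le e^{2\|t-t'\|_\infty}H_{t'}$.

\paragraph{Boxes.} A \emph{box} $\X$ is a product of closed intervals, and its \emph{diameter} is its longest side. For $t\in\X$, define the suboptimality and the Frank--Wolfe gap by
\[
\gap_\X(t):=f(t)-\min_\X f,\qquad \FW_\X(t):=\max_{p\in\X}\ip{\nabla f(t)}{t-p} .
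\]
By \eqref{eq:L}, $D_t(v)\le\frac d2\|v\|_\infty^2$. A line search toward the maximizing $p$ therefore gives, for a box of diameter at most $\rho$,
\begin{equation}\label{eq:fw}
\gap_\X(t)\le\FW_\X(t)\le2\gap_\X(t)+\rho\sqrt{2d\,\gap_\X(t)} .
\end{equation}

\begin{lemma}\label{lem:term}
Let $\X_0:=[-\frac N2,\frac N2]^n$. If $t\in\X_0$ and $\FW_{\X_0}(t)\le1$, then $\tau(t)\approx_{\eps/2}c$.
\end{lemma}
\begin{proof}
We have $\FW_{\X_0}(t)=\ip{\nabla f(t)}{t}+\frac N2\|\nabla f(t)\|_1$. By convexity, $\ip{\nabla f(t)}{t}\ge f(t)-f(0)\ge-\Delta$. Hence $\|\tau(t)-c\|_1\le4\Delta/N\le\eps c_{\min}/4$.
\end{proof}

\section{Sparsifying the Hessian of Barthe's Objective}

\subsection{Proof of Theorem~\ref{thm:sparse}}

\begin{lemma}\label{lem:tree}
Let $C\in\R^{n\times n}$ be nonzero, with $C_{ij}=\ip{x_i}{y_j}$ for given $x_i,y_j\in\R^{2d}$. After $\tO(nd)$ preprocessing, with high probability we have a distribution $p$ on pairs with $p_{ij}=\Theta(C_{ij}^2/\|C\|_F^2)$. Drawing from $p$, or evaluating any $p_{ij}$, takes $\tO(d)$ time.
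\end{lemma}
\begin{proof}
Build a balanced binary tree with leaf set $[n]$. Draw independent $g_j\sim\mathcal N(0,\frac1hI_h)$ with $h=\Theta(\log^3N)$. At each node, with leaf set $J$, store $Y_J:=\sum_{j\in J}g_jy_j^\top$. By $\chi^2$ concentration, $\|Y_Jx_i\|_2^2=(1\pm\frac1{\log N})\sum_{j\in J}C_{ij}^2$ for all $i$ and $J$, with high probability.

Choose $i$ in proportion to $\|Y_{[n]}x_i\|_2^2$; these $n$ numbers are precomputed. Then descend from the root, entering each child $J$ in proportion to $\|Y_Jx_i\|_2^2$. Each of the $O(\log N)$ choices has probability within a factor $1\pm O(1/\log N)$ of its ideal value, and $p_{ij}$ is their product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Write $L=L(t)$ and $P=P(t)$. In $O(nd^{\omega-1})$ time we compute $u_i,u_i'\in\R^d$ with $P_{ij}=\ip{u_i}{u_j'}$. We use two facts from \cite{SS11}.

First, effective resistances in a graph with polynomially bounded weights can be approximated within a factor $2$ by squared distances in $\R^k$, with $k=O(\log N)$, in nearly-linear time.

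Second, let $r_{ij}:=(L+\zeta I)^{-1}[e_i-e_j]$, and suppose we draw pairs with probabilities $p_{ij}\ge P_{ij}^2r_{ij}/\Sigma$. Weight each drawn edge by $P_{ij}^2/p_{ij}$ and average. By the matrix Chernoff bound, $\tO(\Sigma\eta^{-2})$ draws give $\tL+\zeta I\approx_\eta L+\zeta I$.

Suppose we already know a Laplacian $\tL'$ with $\tO(n)$ edges such that $\tL'+2\zeta I\approx_1L+2\zeta I$. We may delete its edges lighter than $\zeta/n^2$, and we realize $2\zeta I$ by edges to a new vertex. The first fact then gives $q^1,\dots,q^k\in\R^n$ with $\sum_l(q^l_{ij})^2=\Theta(r_{ij})$. Let
\[
C^l_{ij}:=P_{ij}q^l_{ij}=\big\langle(q^l_iu_i,\,-u_i),\ (u'_j,\,q^l_ju'_j)\big\rangle .
\]
Then $\sum_l\|C^l\|_F^2=O(\Tr(L(L+\zeta I)^{-1}))=O(n)$. Choose $l$ uniformly among the indices with $C^l\ne0$, and draw a pair using Lemma~\ref{lem:tree}. (If there is no such $l$, then $L=0$.) This gives $p_{ij}=\Omega(P_{ij}^2r_{ij}/(nk))$, so the second fact applies with $\Sigma=\tO(n)$.

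Since $L\preceq I$, we may take $\tL'=0$ when the regularizer is at least $1$. Halving the regularizer $O(\log N)$ times, with constant accuracy until the last round, proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

We use the following oracle from \cite[Sections 3 and 5]{CMTV17}. Let $M$ be a Laplacian plus a nonnegative diagonal matrix, and let $g\in\R^n$. For some $k=O(\log n)$ with $k\ge1$, the oracle runs in nearly-linear time and returns $z$ with
\[
\|z\|_\infty\le k,\qquad \ip gz+\tfrac12M[z]\le\tfrac12\min_{\|y\|_\infty\le1}\big(\ip gy+\tfrac12M[y]\big).
\]

Let $\gamma:=\eps^2c_{\min}^2/8$, $\rho:=\log\kappa$, $\lambda:=\gamma/(4n)$, and $\hat f(t):=f(t)+\lambda\sum_i\cosh(t_i/\rho)$. The regularizer is at most $\gamma/2$ at $t^\star$. So if $t$ minimizes $\hat f$ to error $\gamma/2$, it minimizes $f$ to error $\gamma$. As $L\preceq I$, this gives $\|\nabla f(t)\|_2\le\sqrt{2\gamma}=\eps c_{\min}/2$, and hence $\tau(t)\approx_\eps c$.

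On the set $\{\hat f\le\hat f(0)\}$ we have $\lambda\cosh(t_i/\rho)\le\Delta+1$. So this set has $\ell_\infty$ diameter at most some $\rho'=O(\rho\log N)$, with $\rho'\ge1$. Also $\nabla^2\hat f\succeq\lambda\rho^{-2}I$, and $\nabla^2\hat f$ changes by a factor at most $e^2$ over $\ell_\infty$ distance $1$.

At an iterate $t$, Theorem~\ref{thm:sparse} with $\zeta=\lambda\rho^{-2}$ gives a sparse $M$ of the above form with $\nabla^2\hat f(t)\preceq M\preceq3\nabla^2\hat f(t)$. Put $g:=\nabla\hat f(t)$. For $\|v\|_\infty\le1$,
\[
\tfrac1{45}M[v]\le\hat f(t+v)-\hat f(t)-\ip gv\le4M[v].
\]
Call the oracle on $(\frac8kM,g)$ and move to $t+z/k$. Let $\hat t$ minimize $\hat f$, and put $u:=(\hat t-t)/\rho'$. Comparing with $y=u/180$ gives
\[
\hat f(t+\tfrac zk)-\hat f(t)\le\frac{\ip gy+4M[y]}{2k}\le\frac{\hat f(t+u)-\hat f(t)}{360k}\le-\frac{\hat f(t)-\hat f(\hat t)}{360k\rho'} .
\]
Starting from $0$, we therefore need $\tO(\log\kappa)$ iterations, each of cost $\tO(nd^{\omega-1})$. \qed

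\section{A Graph Model of Barthe's Objective}\label{sec:model}

In this section we bound $D_t$ from both sides by one convex function defined on a graph. Let
\[
\psi(x):=x\coth x-1,\qquad\varsigma(x):=1-\frac{x}{\sinh x} .
\]
The function $\psi$ is even and convex, with $\psi(0)=0$. The expansion $\psi(x)=\sum_{k\ge1}2x^2/(x^2+k^2\pi^2)$ shows that $\psi(x)/x^2$ decreases in $|x|$. Since $\psi(1)>\frac14$, we have $\frac14\min(x^2,1)\le\psi(x)\le|x|$. We use the classical Fourier integrals
\begin{equation}\label{eq:fourier}
\psi(x)=\frac\pi4\int_\R\frac{1-\cos\xi x}{\sinh^2(\pi\xi/2)}\,d\xi,\qquad
\varsigma(x)=\frac\pi4\int_\R\frac{1-\cos\xi x}{\cosh^2(\pi\xi/2)}\,d\xi .
\end{equation}
For a Laplacian $G$ with edge weights $g_{ij}$, define
\[
\Phi_G(v):=\sum_{i<j}g_{ij}\psi(v_{ij})=\frac\pi8\int_\R\frac{G[e^{\ii\xi v}]}{\sinh^2(\pi\xi/2)}\,d\xi,\qquad\Phi_t:=\Phi_{L(t)} .
\]
Because $G[e^{\ii\xi v}]=G[e^{\ii\xi v}-\mathbf 1]$, the integral form shows that sparsification preserves the model:
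\begin{equation}\label{eq:preserve}
G\preceq G'+\zeta I\quad\Longrightarrow\quad\Phi_G(v)\le\Phi_{G'}(v)+\zeta\|v\|_1 .
\end{equation}

\subsection{Log-convexity of the Hessian}

The next lemma does not depend on the length of $v$, in contrast to Fact~\ref{fact:basic}(b).

\begin{lemma}\label{lem:logconvex}
For all $t,v\in\R^n$, $\phi\in\mathbb C^n$, and $x\in(0,1)$,
\[
L(t+xv)[\phi]\le e^{2H_t(v)}\,L(t)[\phi]^{1-x}\,L(t+v)[\phi]^{x} .
\]
\end{lemma}
\begin{proof}
Let $U$ be an orthonormal basis for the range of $P(t)$, and let $E:=\diag(e^{v/2})$. Define
\[
Q:=U(U^\top EU)^{-1}U^\top E,\qquad Q_x:=E^xQE^{-x} .
\]
Then $Q_x$ is idempotent, it has the same range as $P_x:=P(t+xv)$, and $Q_1=Q^\top$.

The matrix $Y:=(U^\top EU)^{-1}U^\top E^2U(U^\top EU)^{-1}$ has operator norm $\|Q\|^2$. It satisfies $Y\succeq I$, and $\det Y=e^{H_t(v)}$ by \eqref{eq:mgf}. Thus $\|Q\|^2\le e^{H_t(v)}$. As for any nonzero idempotent, $\|I-Q\|\le\|Q\|$.

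Put $B_x:=(I-Q_x)\diag(\phi)Q_x$ and $C_x:=(I-P_x)\diag(\phi)P_x$. From $Q_xP_x=P_x$ and $P_xQ_x=Q_x$ we get
\[
C_x=(I-P_x)B_xP_x,\qquad B_x=(I-Q_x)C_xQ_x .
\]
By \eqref{eq:L}, it follows that $L(t+xv)[\phi]\le\|B_x\|_F^2$ for all $x$. It also follows that $\|B_x\|_F^2\le e^{2H_t(v)}L(t+xv)[\phi]$ for $x\in\{0,1\}$. Finally, diagonal matrices commute, so $B_x=E^xB_0E^{-x}$. Hence $\|B_x\|_F^2=\sum_{i,j}|(B_0)_{ij}|^2e^{xv_{ij}}$ is log-convex in $x$.
\end{proof}

\subsection{The lower bound}

For fixed $t$ and $w\in\R^n$, define the entire function $\chi$ and the quantity $\ell_x$ by
\[
\chi(s):=\E_{S\sim\mu_t}\exp\big(s(w(S)-\ip{\tau(t)}{w})\big),\qquad\ell_x(\xi):=L(t+xw)[e^{\ii\xi w}] .
\]
For real $x$ we have $\log\chi(x)=D_t(xw)\ge0$.

\begin{lemma}\label{lem:char}
Let $x,\xi\in\R$, $\ell:=\ell_x(\xi)$, and $s:=x+\ii\xi$. Then $\log\chi(x)-\log|\chi(s)|\ge\ell/2$. If $\ell\le\frac12$, then also
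\[
\log\chi(x)-\log|\chi(s)|\le\frac{\ell}{2(1-\ell)},\qquad\Big|\frac{\chi'(s)}{\chi(s)}\Big|\le3d\|w\|_\infty .
\]
\end{lemma}
\begin{proof}
Let $U$ be an orthonormal basis for the range of $P(t+xw)$, and let $C:=U^\top\diag(e^{\ii\xi w})U$. By \eqref{eq:mgf}, $|\chi(s)|=\chi(x)|\det C|$. The matrix $I-C^*C$ is positive semidefinite, and its trace is $\ell$ by \eqref{eq:L}. This gives both bounds on $-\log|\det C|$. If $\ell\le\frac12$, then $\|C^{-1}\|\le\sqrt2$. The last claim follows from $\chi'(s)/\chi(s)=\Tr(C^{-1}U^\top\diag(we^{\ii\xi w})U)-\ip{\tau(t)}{w}$.
\end{proof}

\begin{proposition}\label{prop:lower}
$\Phi_t(w)\le D_t(w)$ for all $t,w\in\R^n$.
\end{proposition}
\begin{proof}
The function $\chi$ is bounded on the strip $0\le\operatorname{Re}s\le1$. Hirschman's three-lines inequality \cite[Lemma 1.3.8]{Gra14} states that for $x\in(0,1)$,
\[
\log|\chi(x)|\le\frac{\sin\pi x}{2}\int_\R\left(\frac{\log|\chi(\ii\xi)|}{\cosh\pi\xi-\cos\pi x}+\frac{\log|\chi(1+\ii\xi)|}{\cosh\pi\xi+\cos\pi x}\right)d\xi,
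\]
and the second kernel has total mass $x$. The left side is nonnegative. By Lemma~\ref{lem:char}, $\log|\chi(\ii\xi)|\le-\ell_0(\xi)/2$ and $\log|\chi(1+\ii\xi)|\le D_t(w)$. Divide by $x$, let $x\to0$, and apply Fatou's lemma. Since $\cosh\pi\xi-1=2\sinh^2(\pi\xi/2)$, we obtain $D_t(w)\ge\Phi_t(w)$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $\Lambda$ exceed a sufficiently large absolute constant, let $K:=\Lambda^3$, and let $\theta\in[e^{-\Lambda},\Lambda^{-3}]$. Suppose that $n\le e^\Lambda$, $\|v\|_\infty\le e^\Lambda$, $H_t(Kv)\le\theta$, and $\Phi_t(v)\le\theta$. Then
\[
\int_0^1D_t(zv)\,\frac{dz}z\le(1+\Lambda^3\theta)\,\Phi_t(v)+e^{-\Lambda} .
\]
\end{proposition}
\begin{proof}
Fix $z\in(0,1]$, and define $\chi$ and $\ell_x$ with $w:=zv$. The hypotheses on $v$ hold for $w$ as well.

\emph{Step 1: the Hessian does not grow.} Let $X(\xi):=\ell_0(\xi)+z^2\xi^2e^{-3\Lambda}$. Since $L\preceq I$ and $L\mathbf 1=0$,
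\[
\ell_K(\xi)\le\|e^{\ii\xi w}-\mathbf 1\|_2^2\le z^2\xi^2e^{3\Lambda}\le e^{6\Lambda}X(\xi).
\]
Apply Lemma~\ref{lem:logconvex} in the direction $Kw$. For $x\in[0,1]$ it gives
\begin{equation}\label{eq:onesided}
\ell_x(\xi)\le e^{2\theta+6\Lambda/K}X(\xi)\le(1+\eta)X(\xi),\qquad\eta:=7\Lambda^{-2} .
\end{equation}
For $|\xi|\le2\Lambda$ we have $\ell_0(\xi)\le\sum_{i<j}P_{ij}^2\min(\xi^2w_{ij}^2,4)\le16\Lambda^2\Phi_t(w)$. Hence $\ell_x(\xi)\le18\Lambda^2\theta\le\frac12$ whenever $x+\ii\xi$ lies in the rectangle $\mathcal R:=[0,1]+\ii[-2\Lambda,2\Lambda]$.

\emph{Step 2: a contour integral.} By Lemma~\ref{lem:char}, $\chi$ has no zeros on $\mathcal R$. So $\Psi:=\log\chi$ is analytic there, with $\Psi(0)=\Psi'(0)=0$, $\Psi(1)=D_t(w)$, and $|\Psi|=O(z\Lambda e^{2\Lambda})$. Thus $\Psi(s)/\sin^2(\pi s/2)$ is analytic on $\mathcal R$, and its integral around the boundary vanishes.

The denominator equals $-\sinh^2(\pi\xi/2)$ on the left side and $\cosh^2(\pi\xi/2)$ on the right side. On the horizontal sides its modulus is at least $\sinh^2(\pi\Lambda)$, so these contribute $O(ze^{-3\Lambda})$. Take real parts, and use $\frac\pi4\int_{-2\Lambda}^{2\Lambda}\cosh^{-2}(\pi\xi/2)\,d\xi=1-O(e^{-2\pi\Lambda})$. This yields
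\[
\Psi(1)=\frac\pi4\int_{-2\Lambda}^{2\Lambda}\left(\frac{-\operatorname{Re}\Psi(\ii\xi)}{\sinh^2(\pi\xi/2)}+\frac{\Psi(1)-\operatorname{Re}\Psi(1+\ii\xi)}{\cosh^2(\pi\xi/2)}\right)d\xi+O(ze^{-3\Lambda}).
\]
Bound both numerators by Lemma~\ref{lem:char}, using \eqref{eq:onesided} for the second. Then \eqref{eq:fourier} gives
\begin{equation}\label{eq:pointwise}
D_t(zv)\le\frac{1}{1-18\Lambda^2\theta}\sum_{i<j}P_{ij}^2\big(\psi(zv_{ij})+(1+\eta)\varsigma(zv_{ij})\big)+O(ze^{-3\Lambda}).
\end{equation}

\emph{Step 3: averaging over $z$.} Direct calculation shows that
\[
\frac{\psi(y)+\varsigma(y)}{y}=\tanh\frac y2,\qquad\psi'(y)=\tanh\frac y2+\frac{\varsigma(y)}{\sinh y} .
\]
For $0\le x\le2e^\Lambda$, we claim that $\eta\int_0^x\varsigma(y)\frac{dy}{y}\le\int_0^x\varsigma(y)\frac{dy}{\sinh y}$. For $x\le1$ this holds pointwise in $y$. For $x>1$ the right side is $\Omega(1)$, while the left side is $O(\eta\Lambda)=O(1/\Lambda)$. Therefore
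\[
\int_0^1\big(\psi(zx)+(1+\eta)\varsigma(zx)\big)\frac{dz}z\le\psi(x)\qquad\text{for }|x|\le2e^\Lambda .
\]
Integrating \eqref{eq:pointwise} against $dz/z$ completes the proof.
\end{proof}

\section{Optimizing Barthe's Objective via Long Steps}

Fix a constant integer $m\ge2$ and let $\Gamma:=N^{1/m}$. We prove Theorem~\ref{thm:main}(ii) with overhead $O(\Gamma^{18})$ in place of $N^{o(1)}$. Letting $m$ grow slowly enough then gives the stated bound.

In this section, implicit constants and the degrees of polylogarithms may depend on $m$ and on the constant exponents $a$ below. We take $N$ large in terms of these, so every polylogarithm is at most $\Gamma$. All boxes lie in $\X_0$. Until Section~\ref{sec:path}, the vector $c$ in the definition of $f$ may be any element of $[0,1]^n$ with $\|c\|_1=d$.

\subsection{Two subroutines}

\begin{lemma}\label{lem:dpp}
A sample from $\mu_t$ can be drawn in $O(nd^{\omega-1})$ time.
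\end{lemma}
\begin{proof}
Let $S$ be determinantal with kernel $Y$, and let $J$ be a block of indices. Then $S\cap J$ is determinantal with kernel $Y_{JJ}$. Given $S\cap J$, the rest of $S$ is determinantal with kernel
\[
Y_{J^cJ^c}-Y_{J^cJ}\big(Y_{JJ}-\diag(\mathbf 1_{J\setminus S})\big)^{-1}Y_{JJ^c};
\]
see \cite{Pou20}. Recursive halving thus samples from a $d\times d$ kernel in $O(d^\omega)$ time. Now write $P(t)=BWB^\top$, with $B=\diag(e^{t/2})A$ and $W=Z(t)^{-1}$, and process $d$ rows at a time. The displayed update changes only the $d\times d$ matrix $W$, so each block costs $O(d^\omega)$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $t\in\X$, $b\in[-1,1]^n$, and $\lambda,\zeta\in[N^{-O(1)},1]$. Let $\varphi$ be $\psi$ or $x\mapsto x^2$. Let $\Omega(v):=\sum g_{ij}\varphi(v_{ij})$ be a sum of $k$ terms with $0\le g_{ij}\le N^{O(1)}$. Suppose we are given $k'$ constraints $v_{ij}\le\ell_{ij}$ with $\ell_{ij}\ge0$. In time $(n+k/\lambda+k')^{1+o(1)}\polylog N$, with high probability we can find $w\in\X-t$ such that $w_{ij}\le\ell_{ij}+1$ for each constraint, and
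\[
\Omega(w)-\ip bw\le(1+\lambda)\Omega(u)-\ip bu+\zeta
\]
for every $u\in\X-t$ that satisfies the constraints.
\end{lemma}
\begin{proof}
Let $h=N^{-O(1)}$ be sufficiently small. Replace $\varphi$ by its piecewise linear interpolant at the points $0$ and $\pm h(1+\lambda/3)^j$, $j\ge0$. Since $\varphi$ is convex and $\varphi(x)/x^2$ is nonincreasing in $|x|$, the interpolant lies between $\varphi$ and $(1+\lambda)\varphi+\varphi(h)$. On $[-2N,2N]$ it is a nonnegative combination of $O(\lambda^{-1}\log N)$ hinges $(\pm x-\beta)_+$.

Add a variable fixed at $0$, so that the box is also described by difference constraints. Discard constraints with $\ell_{ij}>2N$, which are vacuous. Round all data to multiples of $h$, in the direction that relaxes the constraints.

We must now minimize a linear function plus a sum of hinges of differences, subject to difference constraints. This is the linear programming dual of a minimum-cost flow problem, with one arc per hinge or constraint. After scaling, its data are integers of size $N^{O(1)}$. Such a problem with $E$ arcs is solved exactly in time $E^{1+o(1)}\polylog N$ \cite[Theorem 1.1]{CKL22}. Shortest-path distances in the residual graph, computable within the same time \cite{BNW22}, give an optimal dual solution. Clipping it to $\X-t$ moves each coordinate by at most $h$. The errors from rounding and clipping total at most $\zeta$ when $h$ is small enough.
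\end{proof}

\subsection{The long step}

\begin{proposition}\label{prop:long}
For every constant $a\ge1$, there are $K_\star=\polylog N$ and an algorithm running in time $O(nd^{\omega-1}\Gamma^{11})$ with the following guarantee. Given $t\in\X$, it returns $t'\in\X$ with $f(t')\le f(t)$. If
\[
\FW_\X(t)\le\Gamma^{-10}\qquad\text{and}\qquad\gap_\X(t)\ge\max\{N^{-a},\ \Gamma^{-2}\FW_\X(t)\},
\]
then $\gap_\X(t')\le(1-1/K_\star)\gap_\X(t)$ with probability at least $\frac12$.
\end{proposition}

Let $M:=8m$, $\lambda:=\Gamma^{-3}$, $\Lambda:=(a+3)\log N$, $K:=\Lambda^3$, and $b:=-\nabla f(t)$. For a basis $S$ and indices $i\notin S$, $j\in S$, define the \emph{exchange ratio}
\[
\beta_{ij}(y):=\frac{\mu_y(S-j+i)}{\mu_y(S)}=(A_{S^c}A_S^{-1})_{ij}^2\,e^{y_{ij}} .
\]
The algorithm is as follows.
\begin{enumerate}
\item Draw $S\sim\mu_t$ and compute all $\beta_{ij}(t)$. If some $\beta_{ij}(t)>N^3$, return $t$.
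\item Draw $\sigma^1,\dots,\sigma^M\in\{\pm1\}^n$ by flipping each sign of $2\cdot\mathbf 1_S-\mathbf 1$ independently with probability $1/(1+\Gamma)$. Set $t^0:=t$ and $t^k:=t^{k-1}+\sigma^k\log\Gamma$.
\item Sparsify $G:=L(t)+\lambda\sum_{k=0}^ML(t^k)$ to accuracy $\lambda/10$, applying Theorem~\ref{thm:sparse} to each term. Scale the result by $e^{\lambda/10}$ and call it $\widetilde G$.
\item Apply Lemma~\ref{lem:flow} with $\Omega=\Phi_{\widetilde G}$ and the constraints $\beta_{ij}(t)e^{v_{ij}}\le N^3$, obtaining $w$.
\item Return the best of $t$ and the points $t+2^{-j}w$, for $0\le j\le3\log_2N$.
\end{enumerate}
In steps 3 and 4, $\zeta$ is a sufficiently small inverse power of $N$. The graph $\widetilde G$ has $\tO(n\Gamma^6)$ edges and there are at most $nd$ constraints, which gives the runtime.

For the analysis, write $g:=\gap_\X(t)$ and $J:=\FW_\X(t)$, and let $t+u$ minimize $f$ over $\X$. Then
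\begin{equation}\label{eq:u}
\ip bu-D_t(u)=g,\qquad D_t(u)\le\ip bu\le J .
\end{equation}

\begin{lemma}\label{lem:good}
Under the hypotheses of Proposition~\ref{prop:long}, the following all hold with probability at least $\frac34$:
\begin{enumerate}
\item[(a)] $\sum_{k=0}^MD_{t^k}(u)\le10(M+1)J$;
\item[(b)] $\beta_{ij}(t)\le N^3$ and $\beta_{ij}(t+u)\le N^3$ for all $i\notin S$, $j\in S$;
\item[(c)] $\beta_{ij}(t^M+v)\le N^{-8}\beta_{ij}(t+v)$ for all $v\in\R^n$, $i\notin S$, $j\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a function of $S$, the likelihood of $\sigma^k$ is proportional to $\Gamma^{\sigma^k(S)}$. So $\mu_{t^k}$ is the conditional law of $S$ given $\sigma^1,\dots,\sigma^k$, and $\E\mu_{t^k}=\mu_t$. The quantity $D_y(u)=\log\E_{\mu_y}e^{u(S)}-\E_{\mu_y}u(S)$ is a concave function of the distribution $\mu_y$. Hence $\E D_{t^k}(u)\le D_t(u)\le J$, and (a) fails with probability at most $\frac1{10}$.

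For any $y$ we have $\E_{S\sim\mu_y}\sum_{i,j}\beta_{ij}(y)\le nd$, since each basis has at most $nd$ neighbors. So under $\mu_y$, some $\beta_{ij}(y)$ exceeds $N^3$ with probability at most $1/N$. By \eqref{eq:div}, \eqref{eq:u}, and Pinsker's inequality, $\mu_t$ and $\mu_{t+u}$ are within total variation distance $\sqrt J$. Thus (b) fails with probability at most $2/N+\sqrt J$.

A given coordinate is flipped more than $M/4$ times with probability at most $2^M\Gamma^{-M/4}=2^MN^{-2}$. If this happens to no coordinate, then $t^M-t$ is at least $4\log N$ on $S$ and at most $-4\log N$ off $S$. This implies (c).
\end{proof}

The next lemma shows that a polylogarithmic fraction of $w$ is safe.

\begin{lemma}\label{lem:safe}
Assume (b) and (c). Suppose that $\|w\|_\infty\le N$, that $\beta_{ij}(t+w)\le eN^3$ for all $i,j$, and that $\Phi_{t^k}(w)\le\Gamma^{-7}$ for all $k$. Put $w^k:=w/(2K)^{M-k}$. Then $H_{t^k}(w^k)\le\Gamma^{-4}$ for all $0\le k\le M$.
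\end{lemma}
\begin{proof}
Fix $y$, and let $B$ be $A_{S^c}A_S^{-1}$ with entry $(i,j)$ multiplied by $e^{y_{ij}/2}$. Then
\[
-\log\mu_y(S)=\log\det(I+B^\top B)\le\|B\|_F^2=\sum_{i,j}\beta_{ij}(y).
\]
Keeping only the term $S$ in \eqref{eq:div}, we get
\[
H_{t^M}(w)\le-\log\mu_{t^M}(S)-\log\mu_{t^M+w}(S)\le4ndN^{-5}\le\Gamma^{-4} .
\]
This is the case $k=M$. Now assume the claim for some $k\ge1$. Apply Proposition~\ref{prop:upper} at $t^k$, with $v:=w^k/K=2w^{k-1}$ and $\theta:=\Gamma^{-4}$. Since $D_{t^k}(zv)/z$ is nondecreasing in $z$,
\[
D_{t^k}(w^{k-1})\le\int_{1/2}^1D_{t^k}(zv)\frac{dz}z\le2\Phi_{t^k}(w)+e^{-\Lambda}\le3\Gamma^{-7} .
\]
As $\|t^k-t^{k-1}\|_\infty=\log\Gamma$, we conclude that $H_{t^{k-1}}(w^{k-1})\le\Gamma^2H_{t^k}(w^{k-1})\le3\Gamma^{-5}\le\Gamma^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Condition on (a)--(c) and on the success of both randomized subroutines in steps 3 and 4. By (b), $u$ satisfies the constraints of step 4. By Proposition~\ref{prop:lower} and (a), $\Phi_G(u)\le D_t(u)+O(\lambda J)$. So \eqref{eq:preserve}, Lemma~\ref{lem:flow}, and \eqref{eq:u} give
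\begin{equation}\label{eq:modelgain}
\Phi_G(w)-\ip bw\le(1+2\lambda)\Phi_G(u)-\ip bu+e^{-\Lambda}\le-g+O(\lambda J)+e^{-\Lambda}\le-\frac g2 .
\end{equation}
The last step uses $\lambda J\le g/\Gamma$ and $g\ge N^{-a}$.

Since $t+w\in\X$, we have $\ip bw\le J$. Hence $\lambda\Phi_{t^k}(w)\le\Phi_G(w)\le J\le\Gamma^{-10}$ for every $k$, and Lemma~\ref{lem:safe} applies. Let $K_1:=K(2K)^M$ and $v:=w/K_1$. Then $H_t(Kv)\le\Gamma^{-4}$ and $\Phi_t(v)\le\Gamma^{-4}$.

Apply Proposition~\ref{prop:upper} with $\theta=\Gamma^{-4}$, noting that $\Lambda^3\theta\le\lambda$. By convexity, $(1+\lambda)\Phi_t(v)\le\Phi_G(w)/K_1$. Together with \eqref{eq:modelgain}, this gives
\[
\int_0^1\big(f(t+zv)-f(t)\big)\frac{dz}z\le\frac{\Phi_G(w)-\ip bw}{K_1}+e^{-\Lambda}\le-\frac{g}{3K_1} .
\]
Also $(f(t+zv)-f(t))/z\ge-\ip bv\ge-\Gamma^2g/K_1$. So the range $z\le z_0:=1/(6\Gamma^2)$ contributes at least $-g/(6K_1)$ to the integral. Therefore some $z\in[z_0,1]$ has
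\[
f(t+zv)-f(t)\le-\frac{g}{6K_1\log(1/z_0)} .
\]
By convexity, rounding $z/K_1$ down to a power of two keeps at least half of this decrease. Step 5 tries the resulting point.
\end{proof}

\subsection{Recursion on the diameter}

A long step needs the Frank--Wolfe gap to be at most $\Gamma^2$ times the suboptimality. We arrange this by first optimizing over a smaller box.

\begin{proposition}\label{prop:local}
For every constant $a\ge1$ and every $l\in\{0,\dots,m\}$, there is an algorithm running in time $\tO(nd^{\omega-1}\Gamma^{11})$ with the following guarantee. Given a box $\X$ of diameter at most $\Gamma^l$ and $t\in\X$, it returns $t'\in\X$ with $f(t')\le f(t)$. If $\gap_\X(t)\le\Gamma^{-12}$, then $\FW_\X(t')\le N^{-a}$ with high probability.
\end{proposition}
\begin{proof}
By \eqref{eq:fw}, it suffices to reach suboptimality $N^{-a'}$, where $a':=2a+4$. We induct on $l$.

\emph{The case $l=0$.} Write $L=L(t)$ and $b=-\nabla f(t)$. By Fact~\ref{fact:basic}(b), $\frac1{15}L[v]\le D_t(v)\le4L[v]$ for $v\in\X-t$. Theorem~\ref{thm:sparse} gives a sparse $\tL$ with $L\preceq\tL+\zeta I$ and $\tL\preceq2L+\zeta I$. Apply Lemma~\ref{lem:flow} with $\Omega(v)=4\tL[v]$ and $\lambda=1$. Comparing with $u/240$, where $t+u$ is optimal in $\X$, we get
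\[
f(t+w)-f(t)\le\frac{16L[u]}{240^2}-\frac{\ip bu}{240}+O(n\zeta)\le-\frac{\gap_\X(t)}{240}+O(n\zeta).
\]
So $O(\log N)$ such steps suffice, where we reject any step that increases $f$.

\emph{The case $l\ge1$.} One round consists of two calls. First, run the algorithm for $l-1$ and exponent $a'$ on the box $\X':=t+(\X-t)/\Gamma\subseteq\X$, obtaining $y$. Its hypothesis holds because $\gap_{\X'}(t)\le\gap_\X(t)$. Second, take a long step from $y$ in $\X$, with exponent $a'+1$.

Suppose that $g:=\gap_\X(t)\ge N^{-a'}$. For $p\in\X$, let $p':=t+(p-t)/\Gamma\in\X'$. Then $y-p=\Gamma(y-p')+(\Gamma-1)(t-y)$. By convexity, $\ip{\nabla f(y)}{t-y}\le f(t)-f(y)\le g$. Hence
\[
\FW_\X(y)\le\Gamma\FW_{\X'}(y)+\Gamma g\le2\Gamma g\le\Gamma^{-10} .
\]
Either $\gap_\X(y)\le g/2$, or $y$ satisfies the hypotheses of Proposition~\ref{prop:long}. In both cases, with probability at least $\frac12$ the round multiplies the suboptimality by at most $1-1/\polylog N$. So polylogarithmically many rounds suffice. The recursion has constant depth, and therefore takes polylogarithmically many steps in total.
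\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:path}

For $s\in[0,1]$, let $f_s$ be Barthe's objective with marginals $(1-s)c+s\tau(0)$. Let $\theta:=\Gamma^{-12}$. Say that $t\in\X_0$ is \emph{certified for $s$} if its Frank--Wolfe gap for $f_s$ on $\X_0$ is at most $\theta/4$. This can be checked in $O(nd^{\omega-1})$ time. The point $0$ is certified for $s=1$. By Lemma~\ref{lem:term}, it suffices to find a point certified for $s=0$.

The procedure $\mathsf{Advance}(s,h)$ turns a point certified for $s$ into one certified for $s-h$. It runs Proposition~\ref{prop:local} on $f_{s-h}$ and $\X_0$, with $l=m$ and $a=7$, and keeps the output if it is certified. Otherwise the call \emph{fails}: it discards the output, and calls $\mathsf{Advance}(s,\frac h2)$ and then $\mathsf{Advance}(s-\frac h2,\frac h2)$. We run $\mathsf{Advance}(1,1)$.

With high probability, a call fails only if its input $t$ has suboptimality above $\theta$ for $f_{s-h}$. That suboptimality is at most $\theta/4+2dNh$, so the recursion has depth $O(\log N)$. It remains to count the failures for a fixed $h$.

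Let $V(s):=\min_{\X_0}f_s$. This function is concave, with $V(s)\le F(0)=V(1)$ and $V(0)\ge F(0)-\Delta$. So the increments $d_k:=V(kh)-V((k-1)h)$ are nonnegative, nonincreasing, and sum to at most $\Delta$. In particular, $d_k\le\Delta/k$. If the call with $s=kh<1$ fails, then $f_{s-h}=2f_s-f_{s+h}$ gives
\[
\theta<f_{s-h}(t)-V(s-h)\le2\big(V(s)+\tfrac\theta4\big)-V(s+h)-V(s-h)=d_k-d_{k+1}+\tfrac\theta2 .
\]
By telescoping, at most $2\Delta/(k_0\theta)$ of these indices $k\ge k_0$ fail. Taking $k_0=\lceil\sqrt{\Delta/\theta}\rceil$ shows that there are $O(\sqrt{\Delta/\theta})$ failures for each $h$. The total time is therefore $\tO(nd^{\omega-1}\Gamma^{17}\sqrt\Delta)$. \qed

\section{Low Accuracy via Noise Scaling}

In this section, $\xi\in\R^n$ has independent $\mathrm{Exp}(1)$ coordinates. For $\alpha=0$ or $\alpha\ge4$, define
\[
x^\alpha(t):=\E\,\tau(t+\alpha\xi),\qquad\bar\alpha:=\max(\alpha,1),\qquad \mathcal T(t):=t+\bar\alpha\big(\log c-\log x^\alpha(t)\big).
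\]

\subsection{The noisy iteration}

\begin{lemma}\label{lem:nonexp}
In $\ell_\infty$, the map $\mathcal T$ is $1$-Lipschitz and $\log x^\alpha$ is $(2/\bar\alpha)$-Lipschitz.
\end{lemma}
\begin{proof}
The Jacobian of $x^\alpha$ is an average of Laplacians. We claim that $\partial_ix_i^\alpha\le x_i^\alpha/\bar\alpha$. For $\alpha=0$ this follows from \eqref{eq:L}. Otherwise, $x_i^\alpha(t)=\frac1\alpha\int_{t_i}^\infty q(y)e^{(t_i-y)/\alpha}dy$ for a function $q\ge0$ that does not depend on $t_i$, and the claim follows by differentiating. So the Jacobian of $\mathcal T$ is row-stochastic, which gives both statements.
\end{proof}

\begin{lemma}\label{lem:est}
For $\nu\in(0,1)$, with high probability we can compute $\hat x\approx_\nu x^\alpha(t)$ in time $\tO(nd^{\omega-1}\nu^{-2})$.
\end{lemma}
\begin{proof}
Assume $\alpha\ge4$ and fix $i$. Let $h(y):=y_i-\log\frac{\tau_i(y)}{1-\tau_i(y)}$; if $\tau_i\equiv1$, there is nothing to estimate. Since $\det Z(y)$ is affine in $e^{y_i}$, the function $h$ does not depend on $y_i$. It is nondecreasing in the other coordinates, and $h(y+r\mathbf 1)=h(y)+r$.

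Let $Y$ be a standard logistic random variable, so that $\tau_i(y)=\Pr[Y\le y_i-h(y)]$. Put $\eta:=h(t+\alpha\xi)$, which is independent of $\xi_i$ and $Y$. Integrating over $\xi_i$ shows that
\[
X:=\min\{1,\ e^{(t_i-\eta-Y)/\alpha}\}
\]
has mean $x_i^\alpha(t)$. One leverage score computation yields a sample of $X$ for every $i$.

Let $\eta_0$ be a median of $\eta$. The maximum of $k$ independent $\mathrm{Exp}(1)$ variables is stochastically dominated by $\mathrm{Exp}(1)+\log k$. By monotonicity of $h$, the variable $\eta+\alpha\log k$ therefore dominates the maximum of $k$ independent copies of $\eta$. Hence $\Pr[e^{(\eta_0-\eta)/\alpha}>k]\le2^{-k}$ for all integers $k\ge1$.

Put $q:=\min\{1,e^{(t_i-\eta_0)/\alpha}\}$. Then $X\ge q$ with probability at least $\frac14$, and
\[
X\le q\max\{1,e^{(\eta_0-\eta)/\alpha}\}\max\{1,e^{-Y/\alpha}\} .
\]
Since $\alpha\ge4$, we have $\E e^{-2Y/\alpha}=O(1)$. So $\E X^2=O(q^2)=O((\E X)^2)$, and a median of means finishes the proof.
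\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

Let $W:=48\log N$ and $\eps':=\eps/(12\log_2N)$.

\begin{lemma}\label{lem:scale}
Let $t^0\in\R^n$ and $\eps_0\le1$. Suppose that some random vector $y$ has $\E\tau(y)\approx_{\eps_0}c$, and that $\|y-t^0\|_\infty\le W\bar\alpha/2$ except with probability $N^{-5}$. Then, given $t^0$, with high probability we can find $t$ with $x^\alpha(t)\approx_{\eps_0+3\eps'}c$ in time $\tO(nd^{\omega-1}\eps^{-8})$.
\end{lemma}
\begin{proof}
Let $\eta:=\eps'^2/(C\log^2N)$ for a large constant $C$. By Lemma~\ref{lem:nonexp}, the map $t\mapsto t^0+(\mathcal T(t)-t^0)/(1+\eta)$ is a contraction. Its fixed point $t^0+v$ satisfies
\[
x:=x^\alpha(t^0+v)=c\,e^{-\eta v/\bar\alpha} .
\]
We show that $\eta\|v\|_\infty/\bar\alpha\le\eps_0+2\eps'$.

For any $y,y'\in\R^n$ and any superlevel set $Y$ of $y'-y$, we have $\tau(y')(Y)\ge\tau(y)(Y)$. Indeed, the derivative along the segment is $\sum_{i\in Y,j\notin Y}P_{ij}^2(y'-y)_{ij}\ge0$. Take $y':=t^0+v+\alpha\xi$. Except with probability $2N^{-5}$, we have $\|y'-y-v\|_\infty\le W\bar\alpha$. In that case, writing $V_r:=\{i:v_i\ge r\bar\alpha\}$, some superlevel set of $y'-y$ lies between $V_{r+2W}$ and $V_r$. Taking expectations gives
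\[
x(V_r)\ge e^{-\eps_0}c(V_{r+2W})-2N^{-4} .
\]
For $r\ge r_0:=(\eps_0+\eps')/\eta$, we also have $x(V_r)\le e^{-\eps_0-\eps'}c(V_r)$. Any nonempty set has $c$-weight at least $c_{\min}$, so the term $2N^{-4}$ can be absorbed. We obtain $c(V_{r+2W})\le e^{-\eps'/2}c(V_r)$ for $r\ge r_0$. Thus $V_r$ is empty for some $r\le r_0+O(W\log N/\eps')\le(\eps_0+2\eps')/\eta$.

Similarly, the sets $V^-_r:=\{i:v_i\le-r\bar\alpha\}$ satisfy
\[
e^{\eps_0+\eps'}c(V^-_{r+2W})\le x(V^-_{r+2W})\le e^{\eps_0}c(V^-_r)+2N^{-4}\qquad\text{for }r\ge r_0,
\]
and the same conclusion follows. This proves the bound on $v$, and so $x\approx_{\eps_0+2\eps'}c$.

Now iterate the contraction from $t^0$, using Lemma~\ref{lem:est} with $\nu:=\eta\eps'/8$. The accumulated estimation error is at most $\bar\alpha\nu/\eta$. So after $O(\eta^{-1}\log N)$ iterations we are within $\bar\alpha\eps'/2$ of the fixed point. By Lemma~\ref{lem:nonexp}, this changes $\log x^\alpha$ by at most $\eps'$. The total cost is $\tO(nd^{\omega-1}\eta^{-1}\nu^{-2})$.
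\end{proof}

Apply Lemma~\ref{lem:scale} for $\alpha=2^{\lceil\log_2N\rceil},\dots,8,4$, and finally for $\alpha=0$. In the first call, take $t^0=0$ and let $y$ minimize $f$ over $\X_0$. Lemma~\ref{lem:term} then allows $\eps_0=\eps/2$. In each later call, let $t^0$ be the previous output and let $y:=t^0+\alpha'\xi$, where $\alpha'\le4\bar\alpha$ is the previous noise level. There are at most $2\log_2N$ calls, so the last output satisfies $\tau(t)\approx_\eps c$. \qed

\section{Conditioning of Smoothed Matrices}

Let $a_1,\dots,a_n$ now denote the perturbed rows. We use the following result of \cite[Section 5.4]{JLT25}. In the setting of Theorem~\ref{thm:smooth}, there are a constant $\eta\in(0,1)$ and a radius $\rho=\sigma^{O(1)}$ such that, with probability at least $1-\delta$:
\begin{itemize}
\item $f$ has a minimizer $t^\star$, and $\frac16\le\|a_i\|_2^2\le2$ for all $i$;
\item for every subspace of dimension $k\in[d-1]$, the rows within distance $\rho$ of it have total $c$-weight at most $(1-\eta)k$.
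\end{itemize}
The argument in \cite{JLT25} uses the second property to compare consecutive eigenvalues of the transform. We use it to skip a constant fraction of them at a time.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $R:=Z(t^\star)^{-1/2}$ have eigenvalues $\lambda_1\le\dots\le\lambda_d$. Let $\Pi_k$ project onto the span of the first $k$ eigenvectors. Fix $k\in[d-1]$ and put $j:=\lceil(1-\frac\eta2)k\rceil\le k$. A row at distance more than $\rho$ from the range of $\Pi_k$ has $\|Ra_i\|_2\ge\rho\lambda_{k+1}$, and every row has $\|\Pi_jRa_i\|_2^2\le2\lambda_j^2$. Since $R$ is an exact Forster transform,
\[
j=\sum_ic_i\frac{\|\Pi_jRa_i\|_2^2}{\|Ra_i\|_2^2}\le(1-\eta)k+\frac{2d\lambda_j^2}{\rho^2\lambda_{k+1}^2} .
\]
Hence $\lambda_{k+1}^2/\lambda_j^2\le4d/(\eta\rho^2)$. Start from $k=d-1$ and repeatedly replace $k$ by $j-1<(1-\frac\eta2)k$. We reach $k=0$ after $O(\log2d)$ rounds, so $\log(\lambda_d/\lambda_1)=O(\log(2d)\log\frac1\sigma)$.

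Finally, $e^{t_i^\star}\|Ra_i\|_2^2=d/n$ for all $i$. So the coordinates of $t^\star$ differ by at most $\log(12\lambda_d^2/\lambda_1^2)$. Shifting $t^\star$ by a multiple of $\mathbf 1$ preserves $f$, and gives the claim.
\end{proof}

\end{document}
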